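\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ocW}{\overline{\cW}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tD}{\widetilde{D}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fut}{Fut}

\numberwithin{equation}{section}

\title[A short proof of the Liu--Zhuang theorem]{A short proof of the Liu--Zhuang theorem on Tian's criterion}
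\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Zhuang constructed singular Fano hypersurfaces of dimension $n$ with alpha invariant $\frac{n}{n+1}$ that are not K-polystable, and K-unstable Fano complete intersections with alpha invariant $\frac{n-1}{n}$. We give a short proof of their theorem. For the hypersurfaces, Nadel vanishing reduces the problem to an elementary multiplicity bound. The complete intersections are then treated by degenerating them to a variety swept out by a pencil of such hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

The $\alpha$-invariant of a Fano manifold was defined by Tian \cite{Tia87}, who used it to produce K\"ahler--Einstein metrics. Demailly \cite[Appendix A]{CS08} expressed it through log canonical thresholds, and in this form it also makes sense for singular varieties.

\begin{defn}
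Let $X$ be a $\bQ$-Fano variety, that is, a complex projective klt variety with $-K_X$ ample. Then $\alpha(X)$ is the supremum of the numbers $c\ge 0$ such that $(X,cD)$ is log canonical for every effective $\bQ$-divisor $D\sim_\bQ -K_X$.
\end{defn}

After the work of Demailly--Koll\'ar, Odaka--Sano and Fujita, Tian's criterion takes the following form.

\begin{thm}[\cite{Tia87,DK01,OS12,Fuj19}]\label{thm:tian}
A $\bQ$-Fano variety $X$ of dimension $n\ge 2$ with $\alpha(X)\ge\frac{n}{n+1}$ is K-semistable. It is K-stable if the inequality is strict or if $X$ is smooth.
\end{thm}

Liu and Zhuang showed that smoothness is needed in the last assertion, and that $\frac{n}{n+1}$ cannot be replaced by $\frac{n-1}{n}$ in the first. We give a simpler proof of their result.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{LZ22}}]\label{thm:main}
For $n=4$ and every $n\ge 7$ there is a hypersurface $X\subset\bP^{n+1}$ of degree $n+1$, and for every $n\ge 9$ there is a complete intersection $Y\subset\bP^{n+2}$ of type $(2,n)$, such that:
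\begin{enumerate}
\item each of $X$ and $Y$ is Gorenstein canonical and has exactly one singular point;
\item $X$ is not K-polystable, and $\alpha(X)=\frac{n}{n+1}$;
\item $Y$ is K-unstable, and $\alpha(Y)=\frac{n-1}{n}$.
\end{enumerate}
\end{thm}

In \cite{LZ22} the range for $Y$ is $n\ge 14$. Recently J.~Liu and Wu \cite{LW26} found K-unstable $\bQ$-Fano varieties with $\frac{n-1}{n}<\alpha<\frac{n}{n+1}$, and Wu and Zeng \cite{WZ26} realized every rational value in $(0,\frac{n}{n+1})$ for $n\ge3$. Their examples are weighted hypersurfaces and do not yield Theorem \ref{thm:main}. The only earlier proof that we know is the original one.

We use the same equations as Liu and Zhuang. The hard part of their proof bounds the global log canonical thresholds of general Calabi--Yau hypersurfaces and of two kinds of Calabi--Yau complete intersections of codimension two. It uses the whole chain of hypertangent divisors, and so needs Pukhlikov's regularity conditions on the hyperplane sections through every point; for $n=4$ it relies on \cite{ACS18}. Their assertions on K-stability come from a K-polystability theorem for orbifold cones and from the valuative criterion. We use none of these results, and proceed in three steps.

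First, the singular point of $X$ is governed by a pair $(\bP^{n-1},\frac{n}{n+1}S)$ with $\deg S=n$. We apply Nadel vanishing, in the manner of Zhuang \cite{Zhu20}, on $\bP^{n-1}$ itself. Then all that has to be known about $S$ is a weak bound on multiplicities of divisors, which is linear in $n$ (Proposition \ref{prop:key}). Two hypertangent divisors give this bound.

Second, $Y$ needs no estimate of its own. When its quadric degenerates to rank four, $Y$ is swept out by a pencil of hypersurfaces of the same shape as $X$ and of dimension $n-1$. Their $\alpha$-invariant is $\frac{n-1}{n}$, and inversion of adjunction transfers this bound to $Y$. Some members of the pencil have nodes, so we allow nodes from the start.

Third, both assertions on K-stability follow from one intersection number on an explicit test configuration. To our knowledge the first two steps are new. The sources of the other ideas are indicated where they are used.

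Section \ref{sec:prelim} lists the standard theorems that we quote and proves three lemmas on singularities of pairs. Section \ref{sec:lct} contains the estimate on $\bP^{n-1}$. Theorem \ref{thm:main} is proved in Section \ref{sec:construction}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

The ground field is $\bC$, and our terminology for pairs is that of \cite{KM98}. On a subvariety $Z$ of projective space, $H$ is the hyperplane class and $|H|_\bQ$ is the set of effective $\bQ$-divisors $D\sim_\bQ H$. A \emph{valuation} is a positive multiple $v$ of a divisorial valuation, and $A_Z(v)$ is its log discrepancy.

By a \emph{node} we mean an ordinary double point of dimension at least $4$. If $x\in Z$ is a smooth point or a node, then $\ord_x$ is the $\fm_x$-adic order, which is also the order along the exceptional divisor of the blow-up of $x$. For an effective $\bQ$-Cartier divisor $D$ we have $\mult_xD=\mult_xZ\cdot\ord_xD$.

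\subsection{K-stability}

We need only the following part of the definition; see \cite{LX14} or \cite[Definition 2.1]{LZ22}. Let $W$ be a $\bQ$-Fano variety of dimension $n$. Let $\cW\to\bA^1$ be a normal test configuration of $W$ polarized by $-K_{\cW/\bA^1}$, with natural compactification $\ocW\to\bP^1$. Its generalized Futaki invariant is
\begin{equation}\label{eq:fut}
\Fut(\cW)=-\frac{(-K_{\ocW/\bP^1})^{n+1}}{(n+1)(-K_W)^n}.
\end{equation}
If $\Fut(\cW)<0$, then $W$ is K-unstable. If $\Fut(\cW)=0$ and $\cW_0\not\cong W$, then $W$ is not K-polystable.

\subsection{Standard results}

Besides Bertini's theorems, we quote the following.

\begin{enumerate}
\item[(F1)] \emph{Nadel vanishing} \cite[Theorem 9.4.17]{Laz04}. If $Z$ is $\bQ$-Fano, $\Delta\ge0$ and $-K_Z-\Delta$ is ample, then the multiplier ideal satisfies $H^1(Z,\cJ(Z,\Delta))=0$.
\item[(F2)] \emph{Inversion of adjunction} \cite{Kaw07}. Let $(Z,E+B)$ be a pair with $B\ge0$ and $E\not\subset\Supp B$ a normal prime divisor. It is lc near $E$ if and only if $(E,\Diff_E(B))$ is lc.
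\item[(F3)] \emph{Openness}, a consequence of (F2); see \cite[Chapter 4]{Kol23}. Consider a flat projective family of normal Gorenstein varieties $Z_t$ over a smooth base, with an effective $\bQ$-Cartier divisor $D$ containing no fiber. The set of $t$ for which $(Z_t,D_t)$ is lc is open.
\item[(F4)] If $x\in Z$ is smooth, $D\ge0$ and $\mult_xD\le1$, then $(Z,D)$ is lc at $x$ \cite[Proposition 9.5.13]{Laz04}. An lc pair stays lc when a general member of a base point free linear system is added \cite[Lemma 5.17]{KM98}.
\item[(F5)] \emph{Lefschetz and Noether--Lefschetz theorems} \cite{Voi03}. On a smooth hypersurface of degree $d$ and dimension $m$, every subvariety of codimension less than $m/2$ has degree divisible by $d$. On a very general quartic surface, every curve has degree divisible by $4$.
\end{enumerate}

\subsection{Singularities of pairs}

The first lemma combines Koll\'ar--Shokurov connectedness with the simplest case of the argument for \cite[Theorem 1.6]{Zhu20}.

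\begin{lem}\label{lem:nadel}
Let $Z$ be $\bQ$-Fano, let $\Delta\sim_\bQ-K_Z$ be effective, and let $x$ be an isolated point of the non-lc locus of $(Z,\Delta)$. Then $(Z,\Delta)$ is lc outside $x$, and every valuation $v$ centered at $x$ satisfies
\[
v(\Delta)\le A_Z(v)+v(\fm_x).
\]
\end{lem}

\begin{proof}
Since $Z$ is klt, for rational $0<\epsilon\ll1$ the zero set of $\cJ=\cJ(Z,(1-\epsilon)\Delta)$ is the non-lc locus of $(Z,\Delta)$. By (F1), the map $\bC=H^0(\cO_Z)\to H^0(\cO_Z/\cJ)$ is surjective. As $x$ is isolated in the zero set, this forces $\cJ=\fm_x$. The definition of the multiplier ideal now gives $v(\fm_x)>(1-\epsilon)v(\Delta)-A_Z(v)$. Let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{lem:local}
Let $Z\subset\bP^N$ have dimension $m\ge2$, let $x\in Z$ be a smooth point or a node, and put $e=\mult_xZ$. Let $D$ be an effective $\bQ$-Cartier divisor with $\ord_xD\le1$, and let $L$ be the sum of $m-e$ general hyperplane sections through $x$. Then $(Z,D+L)$ is lc at $x$. In particular, every valuation $v$ centered at $x$ satisfies
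\[
v(D)+(m-e)\,v(\fm_x)\le A_Z(v).
\]
\end{lem}

\begin{proof}
Let $\sigma:\widetilde Z\to Z$ be the blow-up of $x$. Its exceptional divisor $E$ is a projective space or a smooth quadric of dimension at least $3$. We claim that $(E,B)$ is lc at every $y\in E$ for every $B\in|H|_\bQ$. For projective space this is (F4). For the quadric, whose Picard number is one, convexity lets us assume that $\Supp B$ is irreducible. Then either $B$ is the quadric cone $E\cap T_yE$ and the pair is lc, or some line in $E$ through $y$ is not contained in $\Supp B$ and $\mult_yB\le1$. This proves the claim.

The strict transform $\tD$ satisfies $\tD|_E\sim_\bQ(\ord_xD)H$, so $(E,\tD|_E)$ is lc. By (F2) and (F4), $(\widetilde Z,E+\tD+\widetilde L)$ is lc near $E$. The lemma follows because
\[
\sigma^*(K_Z+D+L)=K_{\widetilde Z}+(\ord_xD)E+\tD+\widetilde L.\qedhere
\]
\end{proof}

For curves in the smooth locus, the next lemma is due to Pukhlikov \cite[Proposition 5]{Puk02}. His bound at the general point of a curve can fail if the curve meets the singular locus; see \cite[Section 2.1]{dF21}. We write his residual curve argument as a resultant, which shows that the bound still holds at some point of the curve.

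\begin{lem}\label{lem:curve}
Let $Z$ be a normal projective hypersurface of dimension at least $2$ and degree $\delta\ge2$, and let $D\in|H|_\bQ$. Let $C\subset Z$ be an irreducible projective curve, every point of which is a smooth point or a node of $Z$. Then $\ord_xD\le1$ for some $x\in C$. In particular, $C$ is not contained in the non-lc locus of $(Z,D)$.
\end{lem}

\begin{proof}
Write $Z=(\Phi=0)$ and $D=\frac1k(G=0)$, where $G$ is a form of degree $k$. Put $j=\min_{x\in C}\ord_x(G|_Z)$. We show that $j\le k$; the last assertion then follows from Lemma \ref{lem:local}.

Fix a general vector $a$. For $x$ in the affine cone over $C$, let $0,t_1,\dots,t_{\delta-1}$ be the roots of the polynomial $t\mapsto\Phi(x+ta)$, whose leading coefficient is the constant $\Phi(a)\ne0$. The symmetric expressions
\[
P(x)=\prod_i t_i=\pm\frac{\partial_a\Phi(x)}{\Phi(a)},\qquad R(x)=\prod_iG(x+t_ia)
\]
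are forms in $x$ of degrees $\delta-1$ and $k(\delta-1)$. Neither vanishes identically on $C$. Indeed, a general line through a fixed smooth point of $Z$ is transverse to $Z$ there and contains no other point of $\Supp D$, which has codimension two in the ambient space.

We claim that $R/P^j$ is bounded as $x\in C$ tends to any given $o\in C$, working in an affine chart around $o$. It suffices to show that $G(x+t_ia)=O(|t_i|^j)$ for the roots $t_i$ that tend to $0$. If $Z$ is smooth at $o$, this is Taylor's formula on $Z$ at the point $x$, where $G|_Z$ vanishes to order at least $j$. Suppose that $o$ is a node. Then exactly one of the $t_i$, say $t_1$, tends to $0$, so $|t_1|$ is comparable to $|\partial_a\Phi(x)|$. The partial derivatives of $\Phi$ generate $\fm_o$ and $a$ is general, so $|x-o|=O(|\partial_a\Phi(x)|)$ on each branch of $C$ at $o$. Hence the point $x+t_1a$ of $Z$ is at distance $O(|t_1|)$ from $o$. Since $G|_Z\in\fm_o^j$, the claim follows.

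Thus $R/P^j$ is a nonzero regular section of $\cO((k-j)(\delta-1))$ on the normalization of $C$, and $j\le k$.
\end{proof}

\section{Log canonical thresholds on projective space with a boundary}\label{sec:lct}

In this section $d\ge4$, and $S\subset\bP=\bP^{d-1}$ is a hypersurface of degree $d$. We first state the condition that we need on $S$, then derive the main estimate from it, and finally show that it is usually satisfied.

\begin{defn}
We call $S$ \emph{mild} if it has at worst nodes and
\[
\ord_xB\le\frac{d+2}{e+2},\qquad e=\mult_xS,
\]
for every point $x\in S$ and every divisor $B\in|H|_\bQ$ on $S$.
\end{defn}

\begin{prop}\label{prop:key}
If $S$ is mild, then $\bigl(\bP,\frac{d}{d+1}(S+D)\bigr)$ is lc for every divisor $D\in|H|_\bQ$ on $\bP$.
\end{prop}

\begin{proof}
For $D=\frac1dS$ the pair is $(\bP,S)$, which is lc. By convexity we may therefore assume that $S\not\subset\Supp D$. Since $\deg D=1$, we have $\mult_xD\le1$ at every point. By (F4), Lemma \ref{lem:curve} and (F2), the pair $(\bP,S+D)$ is lc outside a finite subset of $S$.

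It remains to consider a valuation $v$ centered at a point $x\in S$. Normalize it by $v(\fm_x)=1$, and put
\[
A=A_\bP(v),\qquad s=v(S),\qquad t=v(D),\qquad e=\mult_xS.
\]
We must show that $d(s+t)\le(d+1)A$. We have three inequalities:
\begin{align}
(d-1)s+dt-d&\le dA,\label{eq:one}\\
t+d-2&\le A,\label{eq:two}\\
s+d+\tfrac{e+2}{d+2}(t-d-2)&\le A.\label{eq:three}
\end{align}
For \eqref{eq:one}, take $\Delta=\frac{d-1}{d}S+D\sim_\bQ-K_\bP$. The inequality is clear if $(\bP,\Delta)$ is lc at $x$, and otherwise it is Lemma \ref{lem:nadel}. Inequality \eqref{eq:two} is Lemma \ref{lem:local} on $\bP$. For \eqref{eq:three}, let $L$ be the sum of $d-2-e$ general hyperplanes through $x$. Since $S$ is mild, Lemma \ref{lem:local} on $S$ and (F2) show that $(\bP,S+\frac{e+2}{d+2}D+L)$ is lc at $x$. Hence $s+\frac{e+2}{d+2}t+d-2-e\le A$, which is \eqref{eq:three}.

If $t\ge d+2$, then \eqref{eq:three} gives $s+d\le A$, and adding \eqref{eq:one} gives the result. If $t\le d+2$, then \eqref{eq:three} stays true when $\frac{e+2}{d+2}$ is replaced by the larger number $\frac{d-1}{d}$. This gives $ds+(d-1)t-d+2\le dA$, and adding \eqref{eq:two} gives the result.
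\end{proof}

The proof of the next lemma uses the first two of Pukhlikov's hypertangent divisors \cite[Chapter 3]{Puk13}.

\begin{lem}\label{lem:mild}
A very general $S$ is mild if $d=4$, and a general $S$ is mild if $d\ge7$. If $d\ge8$, then $S$ is mild whenever its equation lies outside a certain closed subset of codimension at least $2$ in the space of forms of degree $d$.
\end{lem}

\begin{proof}
At a point $x\in S$ of multiplicity $e$, write the equation of $S$ in affine coordinates centered at $x$ as $f_e+f_{e+1}+\dots+f_d$, with $f_i$ homogeneous of degree $i$. The ideals $(f_e,\dots,f_i)$ do not depend on the hyperplane at infinity. Put
\[
T_1=S\cap(f_e=0),\qquad T_2=S\cap(f_e=f_{e+1}=0).
\]
Consider the following conditions.
\begin{enumerate}
\item[(a)] At every smooth point, $f_1,f_2,f_3$ is a regular sequence (only $f_1,f_2$ if $d=4$).
\item[(b)] Every singular point is a node, at which $f_2,f_3,f_4$ is a regular sequence and $T_1$, $T_2$ are irreducible.
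\item[(c)] Every subvariety of $S$ of codimension $1$ or $2$ (only $1$ if $d=4$) has degree divisible by $d$.
\end{enumerate}

We first check that they hold in the stated generality. Let $m=d-2=\dim S$, and fix $x$ and $f_1\ne0$. On the vector space $(f_1=0)\cong\bC^m$, the vanishing of $f_2$ imposes $\binom{m+1}{2}$ conditions. If $f_2$ is nonzero there, sharing a factor with it imposes at least $\binom{m+1}{3}$ conditions on $f_3$. For $d\ge7$ both numbers are at least $m+2$. Since $x$ moves in dimension $m$ on $S$, condition (a) fails only in codimension at least $2$. For $d=4$ it holds for general $S$, because $\binom32>2$.

Condition (b) is vacuous for smooth $S$. Let $d\ge8$, and let $S$ be general among the hypersurfaces singular at a given point $x$. Then $x$ is a node, it is the only singular point, and $f_2,f_3,f_4$ is a regular sequence. For $i=1,2$, the scheme $T_i$ is cut out on the irreducible cone $(f_2=\dots=f_{i+1}=0)$ by a general form of degree $d$ vanishing to order $i+2$ at $x$. These forms embed $\bP\setminus\{x\}$, so $T_i$ is irreducible by Bertini's theorem. Thus (b) holds on a dense open subset of the discriminant, which is an irreducible divisor, and fails only in codimension at least $2$.

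Condition (c) follows from (F5) for very general quartics and for smooth $S$ with $d\ge7$. If $d\ge8$ and $S$ is nodal, apply (F5) to a general hyperplane section.

Now assume (a)--(c) and fix $x\in S$. For a nonzero effective cycle $Z$ of pure dimension, put $\rho(Z)=\mult_xZ/\deg Z\le1$. If $x$ is smooth, then $T_1$ has multiplicity $2$ at $x$ and, for $d\ge7$, $T_2$ has multiplicity $6$. If $x$ is a node, then $\rho(T_1)=3/d$ and $\rho(T_2)=4/d$. Using (c) in the first case and irreducibility in the second, we get
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho(Z)&\le (e+1)/d&&\text{for every component $Z$ of $T_1$,}\\
\rho(Z)&\le 6/d&&\text{for every component $Z$ of $T_2$, if $d\ge7$.}
\end{aligned}
\end{equation}

Suppose that $\mu=\ord_xB>\frac{d+2}{e+2}$ for some $B\in|H|_\bQ$. Some component $Z_1$ of $B$ has $\rho(Z_1)\ge e\mu/d>(e+1)/d$, so $Z_1\not\subset T_1$ by \eqref{eq:rho}. On $S$ the form $f_e$ vanishes to order at least $e+1$ at $x$, so intersecting with $(f_e=0)$ multiplies $\rho$ by at least $\frac{e+1}{e}$. We obtain a subvariety $Z_2\subset T_1$, of codimension $2$ in $S$, with $\rho(Z_2)\ge(e+1)\mu/d$. If $d=4$, this exceeds $1$, which is impossible. If $d\ge7$, it exceeds $6/d$, so $Z_2\not\subset T_2$. On $T_1$ the form $f_{e+1}$ vanishes to order at least $e+2$ at $x$. Hence the cycle $Z_2\cdot(f_{e+1}=0)$ has $\rho\ge(e+2)\mu/d>1$, which is again impossible.
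\end{proof}

\section{Main constructions}\label{sec:construction}

We treat the two examples of \cite[Section 5]{LZ22} in a common notation. Fix $d\ge4$ and put $c=\frac{d}{d+1}$. Let $x=(x_1,\dots,x_r)$, $y$, $z$ be homogeneous coordinates on $\bP^{r+1}$. Let $q(x)$, $f(x)$ and $g(x,y)$ be forms of degrees $2$, $d$ and $d+1$, with $g(0,y)=y^{d+1}$. Define
\begin{align*}
X&=(zf+g=0)\subset\bP^{d+1},& V&=\bP^{d-1}&&(r=d,\ n=d),\\
Y&=(q=zf+g=0)\subset\bP^{d+3},& V&=(q=0)\subset\bP^{d+1}&&(r=d+2,\ n=d+1).
\end{align*}
Let $W$ stand for $X$ or $Y$, and put $S=V\cap(f=0)$. Then $\dim W=n$, $-K_W\sim H$ and $-K_V\sim dH$. The only point of $W$ with $x=0$ is $p=[0:\dots:0:1]$, and it is singular. For general $q,f,g$, Bertini's theorem shows that $V$, $S$ and $W\setminus\{p\}$ are smooth.

The following blow-up appears in \cite{Pro00,Kud01,LZ22}.

\begin{lem}\label{lem:blowup}
Assume that $V$ is smooth, $S$ is a reduced divisor on $V$, and $W$ is normal. Let $\sigma:\widetilde W\to W$ be the blow-up of $p$ with weight $d+1$ on each $x_i$ and weight $d$ on $y$, and let $F$ be its exceptional divisor. Then
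\[
(F,\Diff_F(0))\cong(V,cS),\qquad -F|_F\sim_\bQ\tfrac{1}{d+1}H,\qquad A_W(\ord_F)=d.
\]
Moreover, $\ord_FD\le d+1$ for all $D\in|H|_\bQ$, with equality if $D$ is cut out by a linear form in $x$.
\end{lem}

\begin{proof}
The part of lowest weight of $f+g$ is $f+y^{d+1}$, so $F$ is covered by the charts of the $x_i$. In the first one, put $x=u^{d+1}x'$ and $y=u^dy'$, where $x'=(1,x_2',\dots,x_r')\in V$. There $\widetilde W$ is the quotient of
\[
f(x')+g(ux',y')=0
\]
by the cyclic group of order $d+1$, acting on $(u,y')$ with weights $(1,1)$. The action is free in codimension one. The divisor $(u=0)$ is the normal cyclic cover $f(x')+y'^{\,d+1}=0$ of this chart of $V$, branched along $S$. Hence $\widetilde W$ is normal, $F\cong V$, and $\Diff_F(0)=cS$ by the Hurwitz formula.

The charts also show that nonzero linear forms in $x$ have order $d+1$ along $F$, and that $x$ defines a morphism $\pi:\widetilde W\to V$ extending $F\cong V$, with $\pi^*H\sim\sigma^*H-(d+1)F$. This gives the formula for $F|_F$. By adjunction $A_W(\ord_F)\,F|_F\sim_\bQ K_V+cS\sim_\bQ-cH$, so $A_W(\ord_F)=d$. Finally, a general fiber $\Gamma$ of $\pi$ is a curve with $F\cdot\Gamma>0$, and the strict transform $\tD$ satisfies $0\le\tD\cdot\Gamma=(d+1-\ord_FD)\,F\cdot\Gamma$.
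\end{proof}

For $X$, the degeneration in the next lemma is the one in \cite[Proposition 5.2]{LZ22}.

\begin{lem}\label{lem:futaki}
Assume that $V$, $S$ and $W\setminus\{p\}$ are smooth of the expected dimensions and that $W$ is $\bQ$-Fano. Then $W$ has a normal test configuration $\cW$ with $\cW_0\not\cong W$ and $\Fut(\cW)=\frac{d-n}{n+1}$.
\end{lem}

\begin{proof}
Take the $\bP^{r+1}$-bundle over $\bP^1_{[t:t']}$ on which the fiber coordinates $x_i$, $y$, $z$ are sections of the classes $\eta-\phi$, $\eta$, $\eta+d\phi$, where $\phi$ is the class of a fiber. Define $\ocW$ in it by
\[
zf(x)+g(tx,y)=0,
\]
together with $q(x)=0$ if $W=Y$. Let $\bG_m$ act by scaling $t'$ with weight $-1$. Over $(t\ne0)$ we get $W\times\bA^1_{t'}$, with trivial action on $W$. So $\ocW$ is the natural compactification of the test configuration $\cW=(t'\ne0)$.

The central fiber is given by $zf+y^{d+1}=0$ (and $q=0$ if $W=Y$). It is smooth on the dense open set $(f\ne0)$, so the local complete intersection $\cW$ is normal. It is singular along $(y=z=f=0)\cong S$, so it is not isomorphic to $W$.

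The two equations have classes $(d+1)\eta$ and $2(\eta-\phi)$, so adjunction gives $-K_{\ocW/\bP^1}=\eta$ in both cases. Since $\dim V=n-1$, the coordinate $z$ and $n$ general linear forms in $x$ have no common zero on $\ocW$. Therefore
\[
0=(\eta-\phi)^n(\eta+d\phi)=\eta^{n+1}+(d-n)(-K_W)^n,
\]
and \eqref{eq:fut} gives the result.
\end{proof}

It remains to prove that $\alpha(W)\ge c$.

\subsection{The hypersurface}

\begin{prop}\label{prop:X}
Assume that $S\subset\bP^{d-1}$ is mild and that $X\setminus\{p\}$ has at worst nodes. Then $(X,cD)$ is lc for every $D\in|H|_\bQ$.
\end{prop}

\begin{proof}
Put $w=\ord_FD\le d+1$. As in \cite[Lemma 5.3]{LZ22}, we first observe that
\begin{equation}\label{eq:at p}
(X,\lambda D)\text{ is lc at $p$ for every rational $\lambda\ge0$ with $\lambda w\le d$.}
\end{equation}
Indeed, $\lambda\tD|_F\sim_\bQ\frac{\lambda w}{d+1}H$ and $\frac{\lambda w}{d+1}\le c$, so $(F,cS+\lambda\tD|_F)$ is lc by Proposition \ref{prop:key}. By (F2), $(\widetilde X,F+\lambda\tD)$ is lc near $F$. Now \eqref{eq:at p} follows from
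\[
\sigma^*(K_X+\lambda D)=K_{\widetilde X}+(1-d+\lambda w)F+\lambda\tD.
\]
In particular $(X,cD)$ is lc at $p$. Applying this to a divisor through $p$ shows that valuations centered at $p$ have positive log discrepancy. Since nodes are klt, $X$ is $\bQ$-Fano.

Suppose that $w>d$. Here we use connectedness, as is also done in the proof of \cite[Lemma 2.11]{WZ26}. Let $L$ be cut out by a general linear form in $x$, and put $\Delta=cD+(1-c)L$. Then $\ord_F\Delta>d$, so $(X,\Delta)$ is not lc at $p$. On $X\setminus\{p\}$ the pairs $(X,\Delta)$ and $(X,cD)$ have the same non-lc locus, by (F4). So $p$ is isolated in the non-lc locus of $(X,\Delta)$. By Lemma \ref{lem:nadel} this locus has no other point, and $(X,cD)$ is lc.

Suppose that $w\le d$. Then $(X,D)$ is lc at $p$ by \eqref{eq:at p}, so its non-lc locus is finite by Lemma \ref{lem:curve}. Let $o$ be a point of this locus and put $e=\mult_oX$. Let $v$ be centered at $o$ with $v(\fm_o)=1$, and put $t=v(D)$. Since $e\cdot\ord_oD\le\deg D=d+1$, Lemmas \ref{lem:nadel} and \ref{lem:local} give
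\[
t-1\le A_X(v),\qquad \tfrac{e}{d+1}\,t+d-e\le A_X(v).
\]
The first inequality implies $ct\le A_X(v)$ if $t\ge d+1$, and the second implies it if $t\le d+1$.
\end{proof}

\subsection{The complete intersection}

To apply Proposition \ref{prop:X} to every member of a pencil, we need the following count.

\begin{lem}\label{lem:codim}
For $d\ge8$, the hypotheses of Proposition \ref{prop:X} hold outside a closed subset of codimension at least $2$ in the affine space of pairs $(f,g)$.
\end{lem}

\begin{proof}
For the hypothesis on $S$ this is Lemma \ref{lem:mild}. For the other one, fix a point $o\in\bP^{d+1}$ with $x\ne0$. The shape of the equation is preserved by linear changes of $x$ and by adding linear forms in $x$ to $y$ and $z$, so we may assume that $o=[1:0:\dots:0]$. The $2$-jet of $zf+g$ at $o$ is then an arbitrary polynomial of degree at most $2$ in $x_2,\dots,x_d,y,z$ without the monomials $yz$ and $z^2$. A singularity at $o$ imposes $d+2$ conditions. A singularity other than a node imposes at least one more, since $x_2z+y^2+x_3^2+\dots+x_d^2$ is nondegenerate. As $o$ moves in dimension $d+1$, the lemma follows.
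\end{proof}

\begin{prop}\label{prop:Y}
Let $d\ge8$ and let $(q,f,g)$ be very general. Then $(Y,cD)$ is lc for every $D\in|H|_\bQ$.
\end{prop}

\begin{proof}
We first prove the assertion for the variety $Y_0$ given by $q=x_1x_4-x_2x_3$ and general $(f,g)$. This quadric is the union of the linear spaces
\[
\Lambda_\lambda=(x_2=\lambda x_1,\ x_4=\lambda x_3)\cong\bP^{d+1},\qquad\lambda\in\bP^1,
\]
where $\Lambda_\infty=(x_1=x_3=0)$. Each $X_\lambda=Y_0\cap\Lambda_\lambda$ is a hypersurface of the same shape as $X$. For fixed $\lambda$, restriction of $(f,g)$ to $\Lambda_\lambda$ is a surjective affine linear map. Since $\lambda$ moves in dimension one and $(f,g)$ is general, Lemma \ref{lem:codim} shows that \emph{every} $X_\lambda$ satisfies the hypotheses of Proposition \ref{prop:X}.

Let $\widehat Y=\{(o,\lambda):o\in X_\lambda\}$. It is a divisor in a projective bundle over $\bP^1$ and has normal fibers $X_\lambda$, so it is normal and Gorenstein. The projection $\psi:\widehat Y\to Y_0$ is an isomorphism outside $\Sigma=Y_0\cap(x_1=\dots=x_4=0)$, which has codimension $3$, and $\psi^{-1}(\Sigma)=\Sigma\times\bP^1$ has codimension $2$. Hence the complete intersection $Y_0$ is normal and $K_{\widehat Y}=\psi^*K_{Y_0}$.

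Take $D\in|H|_\bQ$ on $Y_0$ and $\lambda\in\bP^1$, and write $\psi^*D=bX_\lambda+D'$ with $X_\lambda\not\subset\Supp D'$. We claim that $b\le1$. Choose a general member $(x_3=\tau x_1,\ x_4=\tau x_2)$ of the other ruling of the quadric, and let $\Gamma$ be the curve cut on $Y_0$ by a general plane in it. Then $\Gamma$ misses $\Sigma$ and has no component in $\Supp D$. The map $\widehat Y\to\bP^1$ is given on $\Gamma$ by $[x_1:x_2]$, so $X_\lambda\cdot\Gamma=H\cdot\Gamma$. Thus $0\le D'\cdot\Gamma=(1-b)\,H\cdot\Gamma$, which proves the claim.

Since $X_\lambda$ is a fiber, $D'|_{X_\lambda}\in|H|_\bQ$. By Proposition \ref{prop:X} and (F2), the pair $(\widehat Y,X_\lambda+cD')$ is lc near $X_\lambda$. As $cb\le1$, so is $(\widehat Y,c\,\psi^*D)$. This holds for every $\lambda$, and therefore $(Y_0,cD)$ is lc.

We now deform $Y_0$; this is the easy part of the semicontinuity of $\alpha$ proved in \cite{BL22}. Let $U$ be the open set of triples $(q,f,g)$ for which $Y$ is normal of dimension $d+1$. For each $k\ge1$, the linear systems $|kH|$ on these complete intersections form a projective bundle over $U$. By (F3), the members $G$ for which $(Y,\frac ckG)$ is not lc form a closed subset of this bundle. Its image in $U$ is closed and misses the triple defining $Y_0$. A very general triple avoids these images for all $k$.
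\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $d=n$ for $X$ and $d=n-1$ for $Y$, and choose very general equations. Then $W$ is a Gorenstein variety whose only singular point is $p$. The pair $(W,cD)$ is lc for every $D\in|H|_\bQ$, by Lemma \ref{lem:mild} and Proposition \ref{prop:X} if $W=X$, and by Proposition \ref{prop:Y} if $W=Y$. Taking $D$ through $p$ shows that $W$ is klt, and hence canonical because $K_W$ is Cartier. So $W$ is $\bQ$-Fano with $\alpha(W)\ge c$.

By Lemma \ref{lem:blowup}, the divisor $(x_1=0)$ has order $d+1$ along $F$, while $A_W(\ord_F)=d$. Hence $\alpha(W)=c$, which is $\frac{n}{n+1}$ for $X$ and $\frac{n-1}{n}$ for $Y$. Finally, the test configuration of Lemma \ref{lem:futaki} is not a product, and its Futaki invariant is $0$ for $X$ and $-\frac1{n+1}$ for $Y$. Thus $X$ is not K-polystable and $Y$ is K-unstable.
\end{proof}

\begin{rem}
Theorem \ref{thm:tian}, which was not used above, shows that $X$ is strictly K-semistable. For $X$ with $n\ge7$ our proof applies to general equations. For $X$ with $n=4$ and for $Y$ it applies to very general ones, which suffices for Theorem \ref{thm:main}; in their ranges, \cite[Propositions 5.2 and 5.5]{LZ22} cover general equations.
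\end{rem}

\end{document}
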